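\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lVert #1\rVert_{\rm fl}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\TV}{TV}

\title{Testing for relevant deviations from $k$-wise independence in high dimensions via flattenings of moment tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
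This paper studies how many observations are needed to decide whether the law of $p$ random signs is close to or far from $k$-wise independence in total variation. The known bounds leave a gap which is at least quadratic, even for the exact null hypothesis. The upper bound has order $p^k$, and the lower bound has order $p$ for $k=2$ and $p^{(k-1)/2}$ for $k\ge3$.

We prove that for every fixed $k\ge2$ and a small positive tolerance the answer is $p^{k-1}$, up to a factor $\log p$. The minimax rate for estimating the distance from $n$ observations is $\sqrt{p^{k-1}/n}$, up to logarithms. For pairwise independence the required sample size has exact order $p$, with or without tolerance. This closes the gap left for $k=2$ by O'Donnell and Zhao (2018). The main tool is a dimension-free moment theorem: every symmetric off-diagonal tensor whose flattenings have small operator norm gives the $k$th mixed moments of some $(k-1)$-wise independent signs.
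\end{abstract}

\section{Introduction}\label{sec1}

Many methods in statistics and computer science require only that any $k$ components of a random vector are independent. This property goes back to the orthogonal arrays of \citet{rao} and is a basic tool in derandomization \citep[see, for example,][]{abi}. The problem of checking it from data in high dimensions has been investigated by \citet{agm}, \citet{aak}, \citet{rx} and \citet{oz}, among others.

In the standard model one observes independent vectors $X_1,\dots,X_n$ with an arbitrary distribution $F$ on $\{-1,1\}^p$. Let $\mathcal P_k$ be the set of distributions under which any $k$ components are independent fair signs, and put
\[
D_k(F)=\min_{G\in\mathcal P_k}\TV(F,G),
\]
where $\TV$ is the total variation distance. The classical hypotheses are
\begin{equation}\label{exact}
H_0^{\rm exact}:\ D_k(F)=0\qquad\text{versus}\qquad H_1^{\rm exact}:\ D_k(F)\ge\eps .
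\end{equation}
For fixed $k\ge 2$, \citet{agm} solve this problem with $O(p^{2k}/\eps^2)$ observations. \citet{aak} reduce the number to $O(p^k(\log p)^{k+1}/\eps^2)$ and prove a lower bound of order $p^{(k-1)/2}/\eps$ for $k\ge3$. \citet{oz} remove the logarithm and add a lower bound of order $p/\eps^2$ for $k=2$. They point out that a quadratic gap remains. The difficulty lies in the size of the null hypothesis: they also show that about $p^{k/2}/\eps^2$ observations suffice if it is shrunk to mutual independence.

Our starting point is the work of \citet{bdh} on \emph{relevant} dependencies. These authors replace an exact null hypothesis by the hypothesis that a maximum of expectations does not exceed a threshold. They use the empirical maximum as the statistic and control it over the whole composite null through a least favourable configuration. They prove optimality by perturbing a member of the null with dependent components. Our arguments resemble theirs in these respects. We adopt their threshold formulation for $D_k(F)$, which by duality is also a maximum of expectations. This leads to the hypotheses
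\begin{equation}\label{rel}
H_0:\ D_k(F)\le\Delta\qquad\text{versus}\qquad H_1:\ D_k(F)\ge\Delta+\eps .
\end{equation}
In computer science such problems are called \emph{tolerant} \citep{prr}. They are well understood for the distance to a single distribution \citep{vv,cjkl}. For \eqref{rel} we know of no bounds beyond those which follow from the work on \eqref{exact}.

Let $n_k^*(p,\Delta,\eps)$ be the smallest sample size for which some test of \eqref{rel} has both error probabilities at most $1/3$. For small $\eps$ and large $p$ we prove, with constants depending only on $k$, that
\begin{align}
c\,\frac{p^{k-1}}{\eps^2\log p}\ \le\ n_k^*(p,\eps,\eps)\ &\le\ C\,\frac{p^{k-1}\log(1/\eps)}{\eps^2}\qquad(k\ge2),\label{main1}\\
c\,\frac{p}{\eps^2}\ \le\ n_2^*(p,0,\eps)\ &\le\ C\,\frac{p\log(1/\eps)}{\eps^2}.\label{main2}
\end{align}
The lower bound in \eqref{main2} is that of \citet{oz}, and the other three bounds are new. The upper bounds hold for every $\Delta\ge0$. Thus \eqref{main1} determines the exponent of the tolerant problem for all $k$, and \eqref{main2} determines the dependence on the dimension in the classical problem for pairwise independence.

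The Gaussian approximation of \citet{bdh} is of no help here, because our maximum runs over the nonnegative polynomials of degree $k$, a class whose dimension has order $p^k$ and exceeds the sample size. In Section~\ref{sec2} we control this class by a new moment theorem and construct the test. Section~\ref{sec3} is devoted to its optimality. The proofs are given in Appendix~\ref{secA}, and the auxiliary results on which they rely in Appendix~\ref{secB}.

\section{Testing for relevant deviations from $k$-wise independence}\label{sec2}

Throughout, $p\ge k\ge2$, and $c,C$ are positive constants which depend only on $k$ and may change from line to line. For $S\subset[p]=\{1,\dots,p\}$ write $x^S=\prod_{i\in S}x_i$, and let
\[
\theta(F)=(\theta_S)_{1\le|S|\le k},\qquad \theta_S=\E_F[X^S].
\]
Then $F\in\mathcal P_k$ if and only if $\theta(F)=0$. A polynomial $q(x)=\sum_{|S|\le k}q_Sx^S$ therefore has expectation $q_\emptyset$ under every $G\in\mathcal P_k$.

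\begin{example}
If the components of $X$ are the signs of continuous variables centered at their medians, then $\theta_{\{i,j\}}$ is Blomqvist's coefficient. A threshold for $\max_{i<j}|\theta_{\{i,j\}}|$ limits each association separately, whereas a threshold for $D_2(F)$ limits their joint effect. An event which has probability at most $\alpha$ under every law in $\mathcal P_2$ has probability at most $\alpha+D_2(F)$ under $F$.
\end{example}

Let $\mathcal Q$ be the set of polynomials of degree at most $k$ which are nonnegative on $\{-1,1\}^p$ and satisfy $q_\emptyset\le1$. Linear programming duality, which is also the basis of the analysis in \citet{oz}, gives
\begin{equation}\label{dual}
D_k(F)=\max_{q\in\mathcal Q}\big\{\E_F[\min(q(X),1)]-q_\emptyset\big\};
\end{equation}
see Section~\ref{secA2}. This is the representation as a maximum announced above.

\subsection{A dimension-free moment theorem}

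Let $T$ be a tensor with $r\ge2$ indices in $[p]$. Splitting the indices into two nonempty groups turns $T$ into a matrix, which is called a \emph{flattening}. We denote by $\fl T$ the largest operator norm of a flattening of $T$. We call $T$ \emph{off-diagonal} if all entries with a repeated index vanish.

\begin{theorem}\label{moment}
There is a constant $c_k>0$ with the following property. For every $p$ and every symmetric off-diagonal tensor $T$ of order $k$ with $\fl T\le c_k$, there exists $F\in\mathcal P_{k-1}$ such that
\[
\E_F\big[X^{\{i_1,\dots,i_k\}}\big]=T(i_1,\dots,i_k)\qquad\text{for all distinct }i_1,\dots,i_k .
\]
\end{theorem}

For a vector $\theta=(\theta_S)_{1\le|S|\le k}$ let $T_\theta$ be the symmetric off-diagonal tensor with entries $\theta_{\{i_1,\dots,i_k\}}$, and define the norm
\[
N(\theta)=\Big(\sum_{1\le|S|<k}\theta_S^2\Big)^{1/2}+\fl{T_\theta}.
\]

\begin{corollary}\label{close}
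For all $q\in\mathcal Q$ and all $\theta$ we have $\big|\sum_{1\le|S|\le k}q_S\theta_S\big|\le C N(\theta)$. In particular, $D_k(F)\le C N(\theta(F))$.
\end{corollary}

\begin{remark}[Earlier bounds]
\citet{oz} prove $D_k(F)\le e^k\|\theta(F)\|_2$, and \citet{cdx} extend this Euclidean bound to other marginals. Corollary~\ref{close} replaces the Euclidean norm of the top level by operator norms. On the sampling error this saves a factor of about $\sqrt p$.

For $k=2$, Theorem~\ref{moment} follows from the arcsine law for signs of Gaussian variables and the sine transformation of \citet{kri}. For larger $k$ we perturb a Gaussian vector by polynomials in order to adjust its cumulants, an idea going back to \citet{cf}. The point is to do this with bounded components and with constants free of $p$.
\end{remark}

\subsection{A finite sample level $\alpha$ test}

Let $\hat F_n$ be the empirical distribution and $\hat D_n=D_k(\hat F_n)$, which is the empirical version of the maximum in \eqref{dual}. For $n\ge p^{k-1}$ put
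\[
b_n=C_k\sqrt{\frac{p^{k-1}L_n}{n}},\qquad L_n=\log\Big(e\min\Big\{p,\frac n{p^{k-1}}\Big\}\Big),\qquad t_\alpha=\sqrt{\frac{\log(1/\alpha)}{2n}}.
\]
We reject the null hypothesis in \eqref{rel} whenever
\begin{equation}\label{test}
\hat D_n>\Delta+b_n+t_\alpha .
\end{equation}

\begin{theorem}\label{upper}
The constant $C_k$ can be chosen, depending only on $k$, so that the following holds for all $n\ge p^{k-1}$, $\Delta\ge0$ and $\alpha,\beta,\eps\in(0,1)$.
\begin{itemize}
\item[(1)] Every $F$ satisfies $0\le\E_F[\hat D_n]-D_k(F)\le b_n$.
\item[(2)] The test \eqref{test} has level $\alpha$. It has power at least $1-\beta$ if $D_k(F)\ge\Delta+b_n+t_\alpha+t_\beta$.
\item[(3)] We have $n_k^*(p,\Delta,\eps)\le Cp^{k-1}\eps^{-2}\log(e\min\{p,1/\eps\})$.
\end{itemize}
\end{theorem}

\begin{remark}[Confidence intervals and reversed hypotheses]
By part (1) and inequality \eqref{mcd} below, the interval $[\hat D_n-b_n-t_{\alpha/2},\,\hat D_n+t_{\alpha/2}]$ covers $D_k(F)$ with probability at least $1-\alpha$. Likewise, the rule $\hat D_n<\Delta-t_\alpha$ is a level $\alpha$ test of the hypothesis $D_k(F)\ge\Delta$. It certifies approximate independence and does not involve $C_k$.
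\end{remark}

\begin{remark}[Computation]\label{comp}
The statistic $\hat D_n$ is the value of a linear program whose size is exponential in $p$. For the classical hypotheses \eqref{exact} one can use $N(\theta(\hat F_n))$ instead, which only requires singular values of matrices of polynomial size. Rejecting when this statistic exceeds $c\eps$ solves \eqref{exact} with $Cp^{k-1}\eps^{-2}\log p$ observations; see Section~\ref{secA2}.
\end{remark}

\section{Minimax optimality}\label{sec3}

\subsection{Positive thresholds}

For $k\ge3$, \citet{aak} show that the uniform distribution on $cp^{k-1}$ random points is far from $\mathcal P_k$. Comparing it with mutual independence gives their lower bound $p^{(k-1)/2}$. We build on this observation, but perturb a member of $\mathcal P_k$ which itself has only $O(p^{k-1})$ support points. Near this distribution, $D_k$ typically behaves like an $\ell_1$-distance in dimension $p^{k-1}$.

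\begin{theorem}\label{lower}
If $p\ge C$ and $0<\Delta\le\eps\le c$, then
\[
n_k^*(p,\Delta,\eps)\ge c\,\Big(\frac\Delta\eps\Big)^2\frac{p^{k-1}}{\eps^2\log p}.
\]
\end{theorem}

Theorems \ref{upper} and \ref{lower} give \eqref{main1}. They also yield the rate of estimation.

\begin{corollary}\label{est}
If $p\ge C$ and $n\ge p^{k-1}$, then
\[
c\sqrt{\frac{p^{k-1}}{n\log p}}\ \le\ \inf_{\tilde D}\sup_F\E_F\big|\tilde D-D_k(F)\big|\ \le\ C\sqrt{\frac{p^{k-1}L_n}{n}},
\]
where the infimum runs over all estimators. The upper bound is attained by $\hat D_n$.
\end{corollary}

\subsection{Pairwise independence}

For $k=2$ the factor $\log p$ disappears, and the case $\Delta=0$ is included.

\begin{corollary}\label{pair}
If $p\ge C$, $0<\eps\le c$ and $0\le\Delta\le\eps$, then
\[
c\,p\,\eps^{-2}\ \le\ n_2^*(p,\Delta,\eps)\ \le\ C\,p\,\eps^{-2}\log(e\min\{p,1/\eps\}).
\]
\end{corollary}

\begin{remark}[Open questions]
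We do not know whether the remaining logarithmic factors are necessary. For $k\ge3$ we do not determine the sample size for the classical hypotheses \eqref{exact}. Theorem~\ref{upper} applies to them, but Theorem~\ref{lower} needs $\Delta>0$.
\end{remark}

\appendix

\section{Proofs}\label{secA}

\textbf{Notation.} We write $\|\cdot\|$ for the operator norm of a matrix and $|\cdot|$ for the Euclidean norm of a vector or tensor. The tensor $\off(T)$ arises from $T$ by setting all entries with a repeated index to zero.

Let $g,g'$ be independent standard Gaussian vectors in $\R^p$. All functions of $g$ below are smooth, with polynomially bounded derivatives. For such a function $h$ put $h^{[m]}=\E[\nabla^mh(g)]$. These tensors are the Hermite coefficients of $h$, and
\begin{equation}\label{pars}
\E[h_1(g)h_2(g)]=\sum_{m\ge0}\frac1{m!}\langle h_1^{[m]},h_2^{[m]}\rangle .
\end{equation}
For a vector $f=(f_1,\dots,f_p)$ of functions, $f^{[m]}$ is the tensor of order $m+1$ with entries $f_i^{[m]}(j_1,\dots,j_m)$. We define the seminorm
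\[
\|f\|_*=\sup_{m\ge1}\frac{(2k)^{m/2}}{\sqrt{m!}}\,\fl{f^{[m]}} .
\]
Finally, fix $\rho=1/(4\sqrt{2k})$ and let $Uh(x)=\E[h(\rho x+\sqrt{1-\rho^2}\,g')]$. This operator does not increase the supremum norm, and $(Uh)^{[m]}=\rho^mh^{[m]}$. Both $U$ and scalar functions act on vectors componentwise.

\subsection{Proof of Theorem \ref{moment} and Corollary \ref{close}}

\textbf{Step 1: a family of bounded vectors.}
Let $\mathcal A$ be the space of tuples $A=(A_2,\dots,A_k)$, where $A_r$ is a symmetric off-diagonal tensor of order $r$. We equip it with the norm $\|A\|_{\mathcal A}=\max_r\fl{A_r}$. Define
\[
P_{A,i}(g)=\sum_{r=2}^k\frac1{(r-1)!}\sum_{j_2,\dots,j_r}A_r(i,j_2,\dots,j_r)\,g_{j_2}\cdots g_{j_r},\qquad i\in[p].
\]
These polynomials are multilinear and centered, and $P_A^{[r-1]}=A_r$. By \eqref{pars} and Lemma~\ref{net}(i) we have $\E[P_{A,i}^2]\le2\|A\|_{\mathcal A}^2$. Put
\[
Y^0=U\sin(g),\qquad Y^A=Y^0+U\sin(P_A)-\E[\sin(P_A)] .
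\]
The vector $Y^A$ is centered and $|Y_i^A|\le3$. The component $Y_i^0$ is an odd function of $g_i$ alone, and $\gamma=\E[g_iY_i^0]=\rho e^{-1/2}$.

Write $Y^A=Y^0+UP_A+R_A$. We apply Lemma~\ref{sine} to $g$ with $\psi=\sin$, and to $P_A$ with $\psi(t)=t$ and with $\psi(t)=\sin t-t$. Since $|\cos t-1|\le|t|$, this gives
\begin{equation}\label{three}
\|Y^0\|_*\le C,\qquad\|UP_A\|_*\le C\|A\|_{\mathcal A},\qquad\|R_A\|_*\le C\|A\|_{\mathcal A}^2 .
\end{equation}

\textbf{Step 2: linearization of the cumulants.}
Let $\|A\|_{\mathcal A}\le1$ and $2\le r\le k$. Let $K_r(A)$ be the tensor of joint cumulants $\cum(Y^A_{i_1},\dots,Y^A_{i_r})$. We expand it by multilinearity into $3^r$ terms and consider distinct indices $i_1,\dots,i_r$.

The term which contains only $Y^0$ vanishes by independence. Next,
\[
\cum(UP_{A,i_1},Y^0_{i_2},\dots,Y^0_{i_r})=\E\big[UP_{A,i_1}\,Y^0_{i_2}\cdots Y^0_{i_r}\big]=(\rho\gamma)^{r-1}A_r(i_1,\dots,i_r).
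\]
For the first equality, express the cumulant through moments. Every partition with at least two blocks has a block consisting only of independent centered variables $Y_i^0$, and so contributes zero. The second equality holds because only the monomial $g_{i_2}\cdots g_{i_r}$ of $UP_{A,i_1}$ contributes. There are $r$ terms of this kind, and they are equal by the symmetry of $A_r$.

Each remaining term contains $R_A$ at least once or $UP_A$ at least twice. By \eqref{three}, Lemma~\ref{cumul} and Lemma~\ref{net}(ii), its off-diagonal part has flattening norm at most $C\|A\|_{\mathcal A}^2$. Hence
\[
\Big(\frac{\off(K_r(A))}{r(\rho\gamma)^{r-1}}\Big)_{r=2}^k=A+E(A),\qquad\|E(A)\|_{\mathcal A}\le C_0\|A\|_{\mathcal A}^2,
\]
where $C_0\ge1$ depends only on $k$. The map $E$ takes values in $\mathcal A$, and it is continuous by dominated convergence.

\textbf{Step 3: a fixed point.}
Let $\eta=1/(2C_0)$ and $B=(0,\dots,0,3^kT/(k(\rho\gamma)^{k-1}))$. If $c_k$ is small enough, then $\|B\|_{\mathcal A}\le\eta/2$, so that $A\mapsto B-E(A)$ maps the closed ball of radius $\eta$ into itself. By Brouwer's theorem it has a fixed point $A$.

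At distinct indices, the cumulants of $Y^A$ of order less than $k$ now vanish, and those of order $k$ are given by $3^kT$. Moments are sums over partitions of products of cumulants, so the same is true of the mixed moments. Given $Y^A$, let the components of $X$ be independent signs with means $Y_i^A/3$. The law of $X$ has the required moments, which proves Theorem~\ref{moment}.

\textbf{Step 4: proof of the corollary.}
Let $q\in\mathcal Q$ and assume $T_\theta\ne0$. Integrating $q\ge0$ against the distributions which Theorem~\ref{moment} provides for $\pm c_kT_\theta/\fl{T_\theta}$ yields
\[
\Big|\sum_{|S|=k}q_S\theta_S\Big|\le c_k^{-1}\fl{T_\theta},
\]
and this is trivial if $T_\theta=0$. Under the uniform distribution, polynomials of degree at most $k$ satisfy $\|q\|_{L^2}\le e^k\|q\|_{L^1}$ \citep[Theorem 9.22]{od}. Thus $\sum_Sq_S^2\le e^{2k}$, and the Cauchy--Schwarz inequality handles the terms with $|S|<k$. The bound on $D_k(F)$ follows from \eqref{dual} and $\min(q,1)\le q$. \qed

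\subsection{Proof of \eqref{dual}, Theorem \ref{upper} and Remark \ref{comp}}\label{secA2}

\textbf{Step 1: duality.}
For $q\in\mathcal Q$ and $G\in\mathcal P_k$ we have $q_\emptyset\ge\E_G[\min(q,1)]$. So the right-hand side of \eqref{dual} is at most $D_k(F)$. Conversely, the minimax theorem provides a function $0\le h\le1$ with
\[
D_k(F)=\E_F[h]-\max_{G\in\mathcal P_k}\E_G[h].
\]
By linear programming duality, the last maximum equals $q_\emptyset$ for some polynomial $q\ge h$ of degree at most $k$. Then $q\in\mathcal Q$ and $\min(q,1)\ge h$, which proves \eqref{dual}.

\textbf{Step 2: the least favourable case.}
Jensen's inequality in \eqref{dual} gives $\E_F[\hat D_n]\ge D_k(F)$. Let $G\in\mathcal P_k$ be closest to $F$. Couple samples from $F$ and $G$ so that corresponding observations differ with probability $D_k(F)$. Since $D_k$ is $1$-Lipschitz in total variation,
\[
\E_F[\hat D_n]\le D_k(F)+\E_G[\hat D_n].
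\]
For part (1) it therefore suffices to show $\E_G[\hat D_n]\le b_n$ for all $G\in\mathcal P_k$.

\textbf{Step 3: reduction to one random matrix.}
Let $X_1,\dots,X_n,X_1',\dots,X_n'$ be independent with law $G$. Let $\mathcal I\subset[n]$ be any set depending on these vectors, and put
\[
\vartheta_S=\frac1n\sum_{i\in\mathcal I}\big(X_i^S-(X_i')^S\big).
\]
For $q\in\mathcal Q$, the difference $\min(q(X_i),1)-q(X_i')$ is at most $1$, and it is also at most $q(X_i)-q(X_i')$. We use the first bound for $i\notin\mathcal I$ and the second for $i\in\mathcal I$. Jensen's inequality and Corollary~\ref{close} give
\begin{equation}\label{sym}
\E_G[\hat D_n]\le\E\max_{q\in\mathcal Q}\frac1n\sum_{i=1}^n\big\{\min(q(X_i),1)-q(X_i')\big\}\le\frac{\E[n-|\mathcal I|]}n+C\,\E[N(\vartheta)].
\end{equation}
Consider the vector
\[
v(x)=k^{-1/2}\big(1,\ x,\ p^{-1/2}x^{\otimes2},\ \dots,\ p^{-(k-2)/2}x^{\otimes(k-1)}\big),
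\]
with blocks numbered $0,\dots,k-1$. It satisfies $|v(x)|^2\le p$. For a tensor $w$ of order $a\ge1$, the Cauchy--Schwarz inequality and $\E_G[XX^\top]=\Id$ yield
\[
\E_G\langle w,X^{\otimes a}\rangle^2\le p^{a-1}\sum_{j\in[p]^{a-1}}\E_G\langle w(j,\cdot),X\rangle^2=p^{a-1}|w|^2 .
\]
Applying the Cauchy--Schwarz inequality once more, over the $k$ blocks, we get $\E_G[v(X)v(X)^\top]\preceq\Id$. Let
\[
H=\sum_{i\in\mathcal I}\big\{v(X_i)v(X_i)^\top-v(X_i')v(X_i')^\top\big\}.
\]
For $1\le a<k$, the block $(0,a)$ of $H$, multiplied by $kp^{(a-1)/2}/n$, contains all $\vartheta_S$ with $|S|=a$. The blocks $(a,k-a)$, multiplied by $kp^{(k-2)/2}/n$, are the flattenings of the symmetric tensor $n^{-1}\sum_{i\in\mathcal I}(X_i^{\otimes k}-(X_i')^{\otimes k})$. The off-diagonal part of this tensor is $T_\vartheta$. Lemma~\ref{net}(ii) therefore shows that
\begin{equation}\label{NH}
N(\vartheta)\le Cp^{(k-2)/2}\|H\|/n .
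\end{equation}

\textbf{Step 4: two choices of $\mathcal I$.}
Put $\delta=\sqrt{p^{k-1}/n}\le1$, and note that $p^{k/2}/n\le\delta^2$. First take $\mathcal I$ from Lemma~\ref{trim}, with $\tau=p$ and $m=\lceil\log_2(2/\delta)\rceil$. Then \eqref{sym} and \eqref{NH} give
\[
\E_G[\hat D_n]\le2^{-m}+C(\delta\sqrt m+\delta^2m)\le C\delta\sqrt{\log(e/\delta^2)} .
\]

Next take $\mathcal I=[n]$. For independent centered symmetric $d\times d$ matrices $Z_i$ with $\|Z_i\|\le L$, the matrix Bernstein inequality \citep[Theorem 6.1.1]{tropp} states that
\[
\E\Big\|\sum_iZ_i\Big\|\le\Big(2\Big\|\sum_i\E[Z_i^2]\Big\|\log(2d)\Big)^{1/2}+\frac L3\log(2d).
\]
The summands of $H$ satisfy this with $L=p$, $\E[Z_i^2]\preceq2p\,\Id$ and $d\le kp^{k-1}$. Hence
\begin{equation}\label{bern}
\E[N(\vartheta)]\le C\big(\delta\sqrt{\log p}+\delta^2\log p\big).
\end{equation}
Together with \eqref{sym} and $\hat D_n\le1$, this gives $\E_G[\hat D_n]\le C\delta\sqrt{\log p}$. The two bounds prove part (1).

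\textbf{Step 5: conclusion.}
Changing one observation changes $\hat D_n$ by at most $1/n$. The bounded differences inequality gives, for either sign,
\begin{equation}\label{mcd}
\p_F\big(\pm(\hat D_n-\E_F[\hat D_n])\ge t_\alpha\big)\le\alpha .
\end{equation}
With part (1) this proves part (2). For part (3), let $L=\log(e\min\{p,1/\eps\})$ and write $n=Kp^{k-1}\eps^{-2}L$ with $K\ge1$. Then $L_n\le3L+\log K$, so that $b_n+2t_{1/3}\le\eps$ as soon as $K\ge C$.

Finally, consider Remark~\ref{comp} and let $n\ge Kp^{k-1}\eps^{-2}\log p$ with $K$ large. Under $H_0^{\rm exact}$, Jensen's inequality and \eqref{bern} give $\E[N(\theta(\hat F_n))]\le C\eps/\sqrt K$. Under $H_1^{\rm exact}$, Corollary~\ref{close} and \eqref{mcd} give $CN(\theta(\hat F_n))\ge\hat D_n>\eps/2$ with probability at least $2/3$. Markov's inequality completes the argument. \qed

\subsection{Proof of the results in Section \ref{sec3}}\label{secA3}

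We use two published results.
\begin{itemize}
\item[(F1)] \citep{abi} There are points $w_1,\dots,w_d\in\{-1,1\}^p$, with $d\le Cp^{\lfloor k/2\rfloor}$, whose empirical distribution lies in $\mathcal P_k$.
\item[(F2)] \citep{cjkl} For a distribution $\pi$ on $[M]$ let $\eta(\pi)=\sum_i|\pi_i-1/M|$. If $M$ is large and $0<2\eta_1\le\eta_2\le c$, then every test of $\eta(\pi)\le\eta_1$ against $\eta(\pi)\ge\eta_2$ with error probabilities at most $1/5$ needs at least $c\,(M/\log M)\,\eta_1^2/\eta_2^4$ observations.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{lower}]
\textbf{Step 1: a random embedding.}
Let $J=\lceil p^{k-1}/d\rceil$ and $M=Jd$. Since $\lfloor k/2\rfloor\le k-1$, we have $p^{k-1}\le M\le Cp^{k-1}$. Let $z_j^+,z_j^-$, $j\in[J]$, be independent and uniform on $\{-1,1\}^p$. Identify $[M]$ with $[J]\times[d]$, and for $i=(j,l)$ let $u_i^\pm$ be the componentwise product of $z_j^\pm$ and $w_l$. With further independent fair signs $\xi_1,\dots,\xi_M$, define
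\[
F_\pi=\frac12\sum_{i=1}^M\pi_i\,\delta_{u_i^{\xi_i}}+\frac1{2M}\sum_{i=1}^M\delta_{u_i^{-\xi_i}},\qquad G=\frac1{2M}\sum_{i=1}^M\big(\delta_{u_i^+}+\delta_{u_i^-}\big),
\]
where $\delta_u$ is the point mass at $u$. The class $\mathcal P_k$ is closed under mixtures and sign changes, so $G\in\mathcal P_k$. Writing $\eta=\eta(\pi)$, we obtain for every realization of $(z,\xi)$ that
\begin{equation}\label{emb1}
D_k(F_\pi)\le\TV(F_\pi,G)\le\eta .
\end{equation}

\textbf{Step 2: the reverse inequality.}
Fix $\pi$ with $\eta>0$, and choose $s_i\in\{-1,1\}$ with $s_i(\pi_i-1/M)\ge0$. Let $\kappa(u,x)=(\langle u,x\rangle/p)^k$ and
\[
f(x)=\sum_{i=1}^Ms_i\xi_i\big\{\kappa(u_i^+,x)-\kappa(u_i^-,x)\big\}.
\]
This polynomial has degree at most $k$, so its expectation is the same under all members of $\mathcal P_k$. Therefore
\begin{equation}\label{wit}
\frac12\sum_i(\pi_i-1/M)f(u_i^{\xi_i})=\int f\,d(F_\pi-G)\le2\|f\|_\infty D_k(F_\pi),
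\end{equation}
where $\|f\|_\infty$ is the maximum of $|f|$ over $\{-1,1\}^p$.

We now take expectations over $(z,\xi)$. In $f(u_i^{\xi_i})$, each summand with index $i'\ne i$ has mean zero, by averaging over $\xi_{i'}$. The summand with index $i$ equals $s_i\{1-\kappa(u_i^+,u_i^-)\}$, and $\E|\kappa(u_i^+,u_i^-)|\le1/p\le1/2$. Thus the left-hand side of \eqref{wit} has mean at least $\eta/4$.

Lemma~\ref{poly} gives $\E\|f\|_\infty^2\le C$. By the Cauchy--Schwarz inequality, $\E[D_k(F_\pi)^2]\ge2a^2\eta^2$ for some $a\in(0,1)$ depending only on $k$. In view of \eqref{emb1}, it follows that
\begin{equation}\label{emb2}
\p\big(D_k(F_\pi)\ge a\eta\big)\ge a^2 .
\end{equation}

\textbf{Step 3: the reduction.}
Suppose that a test of \eqref{rel} uses $n$ observations and has error probabilities at most $1/3$. Given $(z,\xi)$, a draw from $F_\pi$ can be simulated from one draw from $\pi$. Generate $R=\lceil3/a^2\rceil$ independent copies of $(z,\xi)$. For each copy, test $F_\pi$ with error probability at most $1/(10R)$, by a majority vote over a constant number of repetitions. Reject if at least one of these $R$ tests rejects.

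If $\eta(\pi)\le\Delta$, then by \eqref{emb1} we reject with probability at most $1/10$. If $\eta(\pi)\ge2\eps/a$, then by \eqref{emb2} and $2\eps\ge\Delta+\eps$ we accept with probability at most $e^{-3}+1/10<1/5$. The procedure uses at most $Cn$ draws from $\pi$. The theorem follows from (F2) with $\eta_1=\Delta$ and $\eta_2=2\eps/a$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{est} and \ref{pair}]
The upper bound in Corollary~\ref{est} follows from Theorem~\ref{upper}(1) and \eqref{mcd}. If an estimator $\tilde D$ has maximal risk at most $\eps/6$, then the rule $\tilde D>3\eps/2$ shows that $n\ge n_k^*(p,\eps,\eps)$. This contradicts Theorem~\ref{lower} if $\eps$ is a sufficiently small multiple of $\sqrt{p^{k-1}/(n\log p)}$.

The upper bound in Corollary~\ref{pair} is Theorem~\ref{upper}(3). For the lower bound, note that $n_2^*(p,\Delta,\eps)\ge n_2^*(p,0,2\eps)$. The right-hand side is at least $cp/\eps^2$ by the lower bound of \citet{oz} quoted in Section~\ref{sec1}.
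\end{proof}

\section{Further technical details}\label{secB}

\subsection{Flattenings}

The ordering argument in part (iii) below is related to the one used by \citet{ms} for graphs of matrices.

\begin{lemma}\label{net}
Let $r\ge2$, and let $T$ be a tensor of order $r$.
\begin{itemize}
\item[(i)] For all $i$ we have $|T(i,\cdot)|\le\fl T$.
\item[(ii)] We have $\fl{\off(T)}\le2^{\binom r2}\fl T$.
\item[(iii)] Consider a connected multigraph without loops on $\{1,\dots,r\}$. At each vertex $a$ place a tensor $T_a$ with one free index and one index for each incident edge. If $T$ is obtained by multiplying these tensors and summing over the edge indices, then $\fl T\le\prod_a\fl{T_a}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The slice $T(i,\cdot)$ is a row of a flattening.

(ii) Let $\xi_1,\dots,\xi_p$ be independent fair signs and $a\ne b$. Multiplying the entries of $T$ by $\xi_{i_a}\xi_{i_b}$ changes only the signs of rows and columns in each flattening. Taking expectations gives $\fl{T\,1\{i_a=i_b\}}\le\fl T$, and so $\fl{T\,1\{i_a\ne i_b\}}\le2\fl T$. Apply this to all pairs $a<b$ in turn.

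(iii) A flattening splits the vertices into two nonempty sets $V_{\rm in}$ and $V_{\rm out}$. List first the vertices of $V_{\rm in}$, by decreasing graph distance to $V_{\rm out}$. Then list those of $V_{\rm out}$, by increasing distance to $V_{\rm in}$. Direct each edge from its earlier to its later endpoint. By connectedness, every vertex of $V_{\rm in}$ has an outgoing edge, and every vertex of $V_{\rm out}$ has an incoming edge.

Regard $T_a$ as an operator from its incoming to its outgoing edge indices, where the free index counts as an input if $a\in V_{\rm in}$ and as an output otherwise. Both groups of indices are nonempty, so this operator has norm at most $\fl{T_a}$. The flattening of $T$ is the composition of these operators in the listed order, each tensored with an identity.
\end{proof}

\subsection{Cumulants of functions of a Gaussian vector}

\begin{lemma}\label{cumul}
Let $2\le r\le k$, and let $f^1,\dots,f^r$ be vectors of functions with $\|f^a\|_*<\infty$. The tensor $K$ with entries $\cum(f^1_{i_1}(g),\dots,f^r_{i_r}(g))$ satisfies
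\[
\fl K\le2^{\binom r2}\prod_{a=1}^r\|f^a\|_* .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{net}(i), the Hermite component of degree $m\ge1$ of $f_i^a$ has $L^2$-norm at most $(2k)^{-m/2}\|f^a\|_*$. By hypercontractivity, its $L^k$-norm exceeds its $L^2$-norm by a factor of at most $(k-1)^{m/2}$. The Hermite series therefore converges in $L^k$, and it suffices to consider polynomials.

We use the diagram formula \citep[Chapter 7]{pt}. It expresses the joint cumulant of Hermite components of degrees $m_1,\dots,m_r$ as a sum of contractions, taken over all connected pairings of their indices with no pair inside one component. Exactly $\prod_am_a!/\prod_{a<b}m_{ab}!$ pairings have $m_{ab}=m_{ba}$ pairs between the components $a$ and $b$, where $m_a=\sum_{b\ne a}m_{ab}$. Hence
\[
K=\sum_{(m_{ab})}\frac{K_{(m_{ab})}}{\prod_{a<b}m_{ab}!}.
\]
Here the sum runs over the edge multiplicities of connected multigraphs, and $K_{(m_{ab})}$ is the contraction in Lemma~\ref{net}(iii) with $T_a=(f^a)^{[m_a]}$.

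The multinomial theorem gives $m_a!\le k^{m_a}\prod_{b\ne a}m_{ab}!$. By Lemma~\ref{net}(iii), each summand thus has flattening norm at most
\[
\frac{\prod_a\sqrt{m_a!}\,(2k)^{-m_a/2}\|f^a\|_*}{\prod_{a<b}m_{ab}!}\le2^{-\sum_{a<b}m_{ab}}\prod_a\|f^a\|_* .
\]
Summing over all $m_{ab}\ge0$ completes the proof.
\end{proof}

The next lemma allows us to make polynomials bounded without losing a power of $\log p$.

\begin{lemma}\label{sine}
Let $P_1,\dots,P_p$ be polynomials of degree less than $k$ such that $\fl{P^{[m]}}\le\eta$ for all $m\ge1$. Let $\psi$ be smooth with bounded derivatives of all positive orders, and assume $\E[\psi'(P_i(g))^2]\le s^2$ for all $i$. Then $\|U\psi(P)\|_*\le C\eta s$.
\end{lemma}

\begin{proof}
Put $f=\psi(P)$ and $\chi_i=\psi'(P_i)$. Fix $m\ge1$ and a flattening of $f_i^{[m]}(j_1,\dots,j_m)$. Call the group of indices containing $i$ the input and the other group the output. The output is nonempty, and by symmetry we may assume that it contains $j_1$.

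We have $\partial_{j_1}f_i=\chi_i\,\partial_{j_1}P_i$. The Leibniz rule and \eqref{pars} give
\[
f_i^{[m]}(j_1,\dots,j_m)=\sum_{J\subset\{2,\dots,m\}}\ \sum_{b=0}^{k-2}\frac1{b!}\sum_{l\in[p]^b}\chi_i^{[|J^c|+b]}(j_{J^c},l)\,P_i^{[1+|J|+b]}(j_1,j_J,l),
\]
where $J^c=\{2,\dots,m\}\setminus J$. For fixed $J$ and $b$, the flattening of the innermost sum is a composition of two operators, each tensored with an identity.

The first operator is block diagonal in $i$. Its $i$th block is $\chi_i^{[|J^c|+b]}$, acting from the input indices in $J^c$ to $l$ and the output indices in $J^c$. The norm of a block is at most its Euclidean norm, also when one of these groups is empty. By \eqref{pars} this is at most $s\sqrt{(m+k)!}$.

The second operator is $P^{[1+|J|+b]}$, acting from $i$, $l$ and the input indices in $J$ to $j_1$ and the output indices in $J$. This is a flattening, so its norm is at most $\eta$.

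Since $(m+k)!\le2^{m+k}m!\,k!$, we obtain
\[
\fl{f^{[m]}}\le e\,2^m\sqrt{(m+k)!}\,\eta s\le C4^m\sqrt{m!}\,\eta s .
\]
The claim follows from $(Uf)^{[m]}=\rho^mf^{[m]}$ and $4\rho\sqrt{2k}=1$.
\end{proof}

\subsection{Trimmed sums of random matrices}

The following proof uses a barrier potential in the spirit of \citet{bss} and \citet{sv}. Higher powers of the resolvent were used in this way by \citet{alo}.

\begin{lemma}\label{trim}
Let $v_1,v_1',\dots,v_n,v_n'$ be i.i.d.\ vectors taking finitely many values, with $|v_1|^2\le\tau$ and $\E[v_1v_1^\top]\preceq\Id$. Put $Z_i=v_iv_i^\top-v_i'(v_i')^\top$. For every integer $m\ge1$ there is a set $\mathcal I\subset[n]$, depending on these vectors, such that
\[
\E[n-|\mathcal I|]\le2^{-m}n,\qquad\E\Big\|\sum_{i\in\mathcal I}Z_i\Big\|\le C\big(\sqrt{nm\tau}+m\tau\big).
\]
\end{lemma}

\begin{proof}
Let $u_0=\sqrt{nm\tau}+32m\tau$ and $\lambda=u_0/(m2^m\tau)$. For $|t|<1$ let $\phi(t)=(1-t)^{-m}+(1+t)^{-m}-2\ge0$. For a symmetric matrix $H$ define
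\[
\Phi(H)=\min\big\{u+\lambda\tr\phi(H/u):\ u\ge u_0,\ u>\|H\|\big\}.
\]
The minimum is attained, $\Phi(H)\ge\|H\|$ and $\Phi(0)=u_0$. We inspect the indices in increasing order. Condition on the past, let $H$ be the sum of the matrices kept so far, and let $u$ be a minimizer for $H$. Write $v,v',Z$ for the current variables, and put
\[
s=u/u_0\ge1,\qquad R_\pm=(\Id\mp H/u)^{-1},\qquad W=R_+^{m+1}+R_-^{m+1}.
\]

\emph{The selection rule.} Let $h(t)=t\phi'(t)\ge0$. The derivative of the objective at $u$ is nonnegative, which means $\tr h(H/u)\le u/\lambda$. Distinguishing the cases $|t|\le1/2$ and $|t|>1/2$, we find
\[
(1-t)^{-m-1}+(1+t)^{-m-1}\le2^{m+2}+2h(t)/m .
\]
Hence $\E[v^\top Wv]\le2^{m+2}\tau+2u/(\lambda m)\le6\cdot2^m\tau s$. So the variable $L=v^\top Wv+(v')^\top Wv'$ has mean at most $12\cdot2^m\tau s$. We keep the current index if $L\le12\cdot4^m\tau s$. By Markov's inequality it is discarded with probability at most $2^{-m}$.

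\emph{The increment of the potential.} Suppose the index is kept. H\"older's inequality gives
\[
v^\top R_\pm v\le\tau^{m/(m+1)}\big(v^\top R_\pm^{m+1}v\big)^{1/(m+1)}\le8\tau s,
\]
and the same holds for $v'$. The matrices $B_\pm=\pm u^{-1}R_\pm^{1/2}ZR_\pm^{1/2}$ therefore satisfy $\|B_\pm\|\le8\tau/u_0\le1/(4m)$. Since
\[
\Id\mp(H+Z)/u=R_\pm^{-1/2}(\Id-B_\pm)R_\pm^{-1/2},
\]
it follows that $\|H+Z\|<u$.

For positive semidefinite $R$ and $Q$, the Lieb--Thirring inequality \citep{lt} states that $\tr\big[(R^{1/2}QR^{1/2})^m\big]\le\tr(R^mQ^m)$. Moreover, $(1-t)^{-m}\le1+mt+4m^2t^2$ for $|t|\le1/(4m)$. Using the same $u$ for $H+Z$, we get
\[
\Phi(H+Z)-\Phi(H)\le\lambda m\sum_\pm\tr(R_\pm^mB_\pm)+4\lambda m^2\sum_\pm\tr(R_\pm^mB_\pm^2).
\]
Exchanging $v$ and $v'$ changes the sign of the first sum and preserves the selection rule. So this sum contributes zero in expectation. The inequality $(Q-Q')^2\preceq2Q^2+2(Q')^2$ for symmetric matrices shows that the second sum is at most $16\tau sL/u^2$. The expected increment in one step is thus at most
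\[
64\lambda m^2\tau s\,\E[L]/u^2\le768\,m\tau/u_0 .
\]
After $n$ steps we obtain $\E\|\sum_{i\in\mathcal I}Z_i\|\le u_0+768\,nm\tau/u_0$, as required.
\end{proof}

\subsection{The supremum of a random polynomial}

We use a special case of Theorem 5 in \citet{blm}. Let $z$ be uniform on $\{-1,1\}^p$, and let $z^{(j)}$ be $z$ with its $j$th sign changed. If a function $\Lambda\ge0$ satisfies $\sum_j(\Lambda(z)-\Lambda(z^{(j)}))_+^2\le\Lambda(z)/2$ for all $z$, then
\begin{equation}\label{self}
\log\E[e^{\Lambda(z)}]\le2\,\E[\Lambda(z)].
\end{equation}

\begin{lemma}\label{poly}
In the notation of Section~\ref{secA3}, the polynomials $f^\pm(x)=\sum_{i=1}^M\xi_i\kappa(u_i^\pm,x)$ satisfy $\E\|f^\pm\|_\infty^2\le C$.
\end{lemma}

\begin{proof}
It suffices to consider $f=f^+$. Let $\lambda=\sigma p$, where $\sigma\in(0,1]$ is chosen below. Define
\[
\omega(t)=\log\cosh(\lambda t^k),\qquad t_l=\langle w_l,z\rangle/p,\qquad\Lambda(z)=\sum_{l=1}^d\omega(t_l).
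\]
The function $\Lambda$ is convex on $\R^p$. Averaging first over $\xi$ shows that, for each $x\in\{-1,1\}^p$,
\[
\E[e^{\lambda f(x)}]=\E[e^{-\lambda f(x)}]=\big(\E[e^{\Lambda(z)}]\big)^J .
\]
Since $\log\cosh y\le y^2/2$, Khintchine's inequality gives $\E[\Lambda(z)]\le Cdp^{2-k}$.

By the concavity of $\tanh$ on $[0,\infty)$ we have $y\tanh y\le2\log\cosh y$. This implies $\omega'(t)^2\le2k^2\lambda|t|^{k-2}\omega(t)$. Let $r=\lfloor k/2\rfloor$, let $z\in\{-1,1\}^p$, and let $y\in\R^p$ be a unit vector. As $|t_l|\le1$, the Cauchy--Schwarz inequality yields
\[
\langle\nabla\Lambda(z),y\rangle^2\le\frac{2k^2\lambda}{p^2}\,\Lambda(z)\sum_{l=1}^dt_l^{2r-2}\langle w_l,y\rangle^2 .
\]
Because $2r\le k$, (F1) and Khintchine's inequality give $\sum_l\langle w_l,y\rangle^{2r}\le Cd$ and $\sum_lt_l^{2r}\le Cdp^{-r}$. By H\"older's inequality, the sum in the last display is at most $Cdp^{1-r}\le Cp$. Hence $|\nabla\Lambda(z)|^2\le C\sigma\Lambda(z)$.

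By convexity, $\sum_j(\Lambda(z)-\Lambda(z^{(j)}))_+^2\le4|\nabla\Lambda(z)|^2$. So \eqref{self} applies if $\sigma$ is small enough, depending only on $k$. Summing over $x$ and using $M\le Cp^{k-1}$, we find
\[
\E[e^{\sigma p\|f\|_\infty}]\le2^{p+1}\exp(CMp^{2-k})\le e^{Cp}.
\]
Thus $\p(\|f\|_\infty>t)\le e^{(C-\sigma t)p}$ for all $t>0$, and integration gives the claim.
\end{proof}

\end{document}
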